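\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\begin{center}
{\Large\bf Navier-Stokes equations: a short proof\\[1mm]
in the almost $L_{3,\infty}$-case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract } We give a short proof of Seregin's regularity criterion
in terms of time averages of the $L_3$-norm. The Carleman inequalities and
the unique continuation theorem behind the earlier arguments are replaced by
one explicit weighted energy identity, which is proved in full.

\vspace{1cm}
\noindent
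{\bf Mathematics subject classification}: 35Q30, 35K, 76D.

\section{Introduction}

This note concerns a local regularity theorem of Seregin \cite{S}, whose
setting is as follows. Let $\Om\subset\R^3$ be open, $T>0$, and
$Q_T=\Om\times]0,T[$. A pair $v$, $p$ is a {\it suitable weak solution} in
$Q_T$ if it has three properties. First,
\begin{equation}\label{i1}
v\in L_{2,\infty}(Q_T)\cap W^{1,0}_2(Q_T),\qquad p\in L_{\frac32}(Q_T),
\end{equation}
where the condition on $v$ means that $v\in L_\infty(0,T;L_2(\Om))$ and
$\na v\in L_2(Q_T)$. Second, the Navier-Stokes equations
\begin{equation}\label{i2}
\pa_tv+v\cdot\na v-\Delta v=-\na p,\qquad \dv v=0
\end{equation}
hold in $Q_T$ in the sense of distributions. Third,
\begin{multline}\label{i3}
\int_\Om\varphi(x,t)|v(x,t)|^2dx+2\int_0^t\!\!\int_\Om\varphi|\na v|^2dxdt'\\
\le\int_0^t\!\!\int_\Om\Big(|v|^2(\Delta\varphi+\pa_t\varphi)
+v\cdot\na\varphi\,(|v|^2+2p)\Big)dxdt'
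\end{multline}
for a.a. $t\in]0,T[$ and every smooth $\varphi\ge0$ that vanishes near the
parabolic boundary of $Q_T$. This is Lin's form \cite{Li} of the definition
in \cite{CKN}.

For $z_0=(x_0,t_0)$, put $Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$, where
$B(x_0,r)$ is the ball with center $x_0$ and radius $r$. The point $z_0$ is
{\it regular} if $v\in L_\infty(Q(z_0,r))$ for some $r>0$, and {\it singular}
otherwise.

Escauriaza, Seregin, and \v Sver\'ak \cite{ESS} excluded singular points under
the assumption $v\in L_\infty(0,T;L_3(\Om))$. The main result of \cite{S}
weakens that assumption.

\begin{theorem}\label{t1}
Let $v$ and $p$ satisfy (\ref{i1})--(\ref{i3}), and suppose that
\begin{equation}\label{i4}
\liminf_{t\uparrow T}\frac1{T-t}\int_t^T\!\!\int_\Om|v(x,s)|^3dxds<+\infty.
\end{equation}
Then $(x,T)$ is a regular point for every $x\in\Om$.
\end{theorem}

The proof in \cite{S} rescales the solution and shows, by the method of
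\cite{ESS}, that the vorticity of the limit vanishes. That method has two
parts. One is backward uniqueness in the far field, where a first Carleman
inequality gives Gaussian decay and a second gives vanishing
\cite{ESS,ESS2}. The other is unique continuation across spatial boundaries.
The later criteria along a sequence of times \cite{S12,AB} rest on the same
method, and Tao's quantitative argument \cite{T} has a Carleman inequality for
each of the two parts.

The work closest to ours is that of Wu and Zhang \cite{WZ} on operators with
variable coefficients. They saw that the Gaussian decay step can be avoided by
using a weight of the form
$$
\exp\big(2\gamma(t^{-K}-1)x_n^\alpha-(b\psi(x)+K)/t\big),
$$
with $\psi$ comparable to $|x|^2$. Their argument gives vanishing in a part of
a half-space and then calls on the unique continuation theorem of \cite{EF}.

We keep the blow-up scheme of \cite{ESS,S} and simplify the rest in three ways.

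\begin{enumerate}
\item We use a variant of the weight of \cite{WZ} in which the first term is
linear in $x$ and the second is exactly the exponent of the heat kernel. The
one coefficient whose behavior matters is then affine in $x$, and it is checked
by inspection. The weight does not depend on the large parameter on the
boundary of the half-space. So no cut-off functions are needed, and vanishing
in the whole half-space follows at once.

\item No unique continuation theorem is used. The boundary of the half-space
may move with any constant speed, and a second application of backward
uniqueness, with the speed tending to infinity, sweeps out all of $\R^3$.

\item The partial regularity theorem and the mixed-norm estimates for the
Stokes system used in \cite{S} are not invoked, and one splitting of the
pressure is enough.
\end{enumerate}

From the regularity theory we quote only the one-scale
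$\varepsilon$-regularity lemma, which \cite{S} uses too. The other tools are
the Calder\'on-Zygmund inequality and standard embedding and compactness
theorems. The statement of our backward uniqueness lemma follows from
\cite{ESS2}, but we prove it from scratch. The identity in that proof is a
half-space version of a known one, see \cite{EF} and \cite[Lemma 4.1]{T}, in
the spirit of Poon's monotonicity formula \cite{P}. Gaussian weights with a
moving center appear, for other purposes, in \cite{EKPV}.

We also recover the application to the Cauchy problem given in \cite{S}.

\begin{theorem}\label{t2}
Let $v$ be a weak Leray-Hopf solution in $\R^3\times]0,+\infty[$ with smooth,
compactly supported, divergence free initial data. If singular points first
occur at a time $T<+\infty$, then
$$
\lim_{t\uparrow T}\frac1{T-t}\int_t^T\!\!\int_{\R^3}|v|^3dxds=+\infty.
$$
\end{theorem}
\textsc{Proof} Before time $T$ the solution is smooth, and its pressure lies
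in $L_{\frac32}(\R^3\times]0,T[)$. Hence (\ref{i1})--(\ref{i3}) hold when
$\Om$ is a ball centered at a point that is singular at time $T$, and
Theorem \ref{t1} applies. $\Box$

\section{Proof of Theorem \ref{t1}}

We need two lemmas. The first is the classical $\varepsilon$-regularity
criterion of \cite{CKN,Li}, in the form of \cite[Lemma 2.2]{ESS}.

\begin{lemma}\label{l1}
There are universal positive constants $\varepsilon,c_0,c_1,\dots$ with the
following property. If $u$, $q$ is a suitable weak solution in $Q(z_0,r)$ and
$$
\frac1{r^2}\int_{Q(z_0,r)}\big(|u|^3+|q|^{\frac32}\big)dz<\varepsilon,
$$
then, for each $j\ge0$, $\na^ju$ is continuous in the closure of $Q(z_0,r/2)$
and satisfies $|\na^ju|\le c_jr^{-1-j}$ there.
\end{lemma}

The second is proved in Section 3.

\begin{lemma}\label{l2}
For real numbers $t_1<t_0$, $R$, and $V$, let
$$
H=\{(x,t)\in\R^3\times[t_1,t_0]:\ x_1\ge R-V(t_0-t)\}.
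$$
Suppose that $\om:H\to\R^3$ and its derivatives $\na\om$, $\na^2\om$,
$\pa_t\om$, $\pa_t\na\om$ are bounded and continuous in $H$, and that
$$
|\pa_t\om-\Delta\om|\le K(|\om|+|\na\om|)\qquad\mbox{in }H
$$
for some constant $K$. If $\om(x,t_0)=0$ for $x_1\ge R$, then $\om=0$ in $H$.
\end{lemma}

We write $B(r)=B(0,r)$, $B=B(1)$, $Q(r)=Q(0,r)$, and $Q=Q(1)$. The letter $c$
denotes universal constants.

Let $v$, $p$ be a suitable weak solution in the product of a ball and a time
interval. By the multiplicative inequality, (\ref{i1}) gives
$v\in L_{\frac{10}3}$. Then (\ref{i2}) shows that $\pa_tv$ belongs to
$L_{\frac32}$ in time with values in $W^{-1}_{\frac32}$. We always use the
representative of $v$ that is continuous on the closed time interval with
values in $W^{-1}_{\frac32}$.

\medskip
\noindent{\it The final value.}
After a translation and a scaling, we may assume that $v$, $p$ is a suitable
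weak solution in $Q$, and we have to show that $z=0$ is regular. By (\ref{i4}),
there are a number $M$ and radii $R_k\downarrow0$, with $3R_k^2<1$, such that
\begin{equation}\label{p1}
\frac1{R_k^2}\int_{-3R_k^2}^0\int_B|v|^3dxdt\le M.
\end{equation}
Hence $v(\cdot,s_k)$ is bounded in $L_3(B)$ along some sequence $s_k\to0$.
Since $v(\cdot,s_k)\to v(\cdot,0)$ as distributions,
\begin{equation}\label{p2}
v(\cdot,0)\in L_3(B).
\end{equation}

\medskip
\noindent{\it The blow-up limit.}
The functions
$$
u^k(x,t)=R_kv(R_kx,R_k^2t),\qquad q^k(x,t)=R_k^2p(R_kx,R_k^2t)
$$
form a suitable weak solution in $B(1/R_k)\times]-3,0[$. Extend $u^k$ by zero
for $|x|\ge1/R_k$, and set
$$
q^{1k}=\mathcal R_i\mathcal R_j(u^k_iu^k_j),\qquad q^{2k}=q^k-q^{1k},
$$
where $\mathcal R_i$ are the Riesz transforms and repeated indices are summed.
By (\ref{p1}) and the Calder\'on-Zygmund inequality,
\begin{equation}\label{p3}
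\int_{-3}^0\int_{\R^3}\big(|u^k|^3+|q^{1k}|^{\frac32}\big)dxdt\le cM.
\end{equation}
For a.a. $t$, the function $q^{2k}(\cdot,t)$ is harmonic in $B(1/R_k)$. Fix
$a>0$. As soon as $2aR_k\le1$, the mean value property gives
\begin{equation}\label{p4}
\begin{split}
\int_{-3}^0\int_{B(a)}|q^{2k}|^{\frac32}dxdt
&\le c(aR_k)^3\int_{-3}^0\int_{B(1/R_k)}|q^{2k}|^{\frac32}dxdt\\
&\le c(aR_k)^3\Big(\frac1{R_k^2}\int_Q|p|^{\frac32}dz+M\Big)\to0.
\end{split}
\end{equation}

Let $\Pi=\R^3\times]-2,0[$ and $\Pi(a)=B(a)\times]-2,0[$. Apply the local energy
inequality for $u^k$, $q^k$ with a fixed test function equal to 1 in $\Pi(a)$.
In view of (\ref{p3}) and (\ref{p4}), it bounds $u^k$, for large $k$, in
$L_{2,\infty}(\Pi(a))\cap W^{1,0}_2(\Pi(a))$, and hence in
$L_{\frac{10}3}(\Pi(a))$. The equations then bound $\pa_tu^k$ in
$L_{\frac32}(-2,0;W^{-1}_{\frac32}(B(a)))$. By the Aubin-Lions lemma
\cite[Corollary 4]{Si}, these bounds make $u^k$ precompact in $L_2(\Pi(a))$ and
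in $C([-2,0];W^{-1}_{\frac32}(B(a)))$. Interpolating with the
$L_{\frac{10}3}$-bound and passing to a diagonal subsequence, we obtain, for
every $a$,
\begin{equation}\label{p5}
\begin{array}{c}
u^k\to u\quad\mbox{in }L_3(\Pi(a))\mbox{ and in }
C([-2,0];W^{-1}_{\frac32}(B(a))),\\[2mm]
\na u^k\rightharpoonup\na u\quad\mbox{in }L_2(\Pi(a)),\qquad
q^{1k}\rightharpoonup q\quad\mbox{in }L_{\frac32}(\Pi).
\end{array}
\end{equation}
By (\ref{p4}) and (\ref{p5}), the equations and the right hand side of
(\ref{i3}) pass to the limit. The left hand side of (\ref{i3}) is weakly lower
semicontinuous. Thus $u$, $q$ is a suitable weak solution in each $\Pi(a)$.
Moreover, (\ref{p3}) gives
\begin{equation}\label{p6}
f:=|u|^3+|q|^{\frac32}\in L_1(\Pi).
\end{equation}
Finally,
$\|u^k(\cdot,0)\|_{L_3(B(a))}=\|v(\cdot,0)\|_{L_3(B(aR_k))}\to0$ by (\ref{p2}),
so that
\begin{equation}\label{p7}
u(\cdot,0)=0\qquad\mbox{in }\R^3.
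\end{equation}

\medskip
\noindent{\it The limit is zero.}
The vorticity $\om=\na\wedge u$ satisfies
$$
\pa_t\om-\Delta\om=\om\cdot\na u-u\cdot\na\om.
$$
Consequently, the regularity assumptions and the differential inequality of
Lemma \ref{l2} hold for $\om$ in any half-space or slab in which each $\na^ju$
is bounded and continuous. We apply that lemma twice.

By (\ref{p6}), there is $R$ such that the integral of $f$ over
$\Pi\cap\{x_1>R-1\}$ is less than $\varepsilon$. Lemma \ref{l1} with $r=1$ shows
that each $\na^ju$ is bounded and continuous in $\{x_1\ge R\}\times[-1,0]$.
By (\ref{p7}) and Lemma \ref{l2} with $V=0$,
\begin{equation}\label{p8}
\om(x,t)=0\qquad\mbox{for } x_1\ge R,\quad -1\le t\le0.
\end{equation}

Next, for $n=1,2,\dots$, let
$$
f_n(t)=\int_{\R^3}\max\{f(x,t)-n,0\}\,dx.
$$
Almost every $t_0\in]-1,0[$ is a Lebesgue point of all the functions $f_n$ and
satisfies $f(\cdot,t_0)\in L_1(\R^3)$ and $u(\cdot,t_0)\in L_3(\R^3)$. Fix such
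a $t_0$. By dominated convergence, $f_n(t_0)<\varepsilon$ for some $n$. Then,
for all $z_0=(x_0,t_0)$,
$$
\frac1{r^2}\int_{Q(z_0,r)}f\,dz\le
n|B(r)|+\frac1{r^2}\int_{t_0-r^2}^{t_0}f_n(t)\,dt<\varepsilon,
$$
provided $r\in]0,1[$ is small enough. This $r$ does not depend on $x_0$. By
Lemma \ref{l1}, each $\na^ju$ is bounded and continuous in the entire slab
$\R^3\times[t_0-r^2/4,t_0]$.

In this slab, (\ref{p8}) allows us to apply Lemma \ref{l2} with any $V$. It
gives
$$
\om(x,t)=0\qquad\mbox{for } x_1\ge R-V(t_0-t),\quad t_0-r^2/4\le t\le t_0.
$$
Letting $V\to+\infty$, we see that $\om(\cdot,t)=0$ in $\R^3$ for
$t_0-r^2/4\le t<t_0$, and by continuity for $t=t_0$. Being free of curl and
divergence, $u(\cdot,t_0)$ is harmonic. It belongs to $L_3(\R^3)$, so it
vanishes. We have proved that
\begin{equation}\label{p9}
u=0\qquad\mbox{in }\R^3\times]-1,0[.
\end{equation}

\medskip
\noindent{\it Conclusion.}
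For $a\ge2$, split $u^k_iu^k_j$ into its parts inside and outside $B(a)$. The
contribution of the outer part to $q^{1k}(x,t)$, for $x\in B$, is at most
$$
c\int_{|y|>a}\frac{|u^k(y,t)|^2}{|y|^3}\,dy\le
\frac c{a^2}\|u^k(\cdot,t)\|^2_{L_3(\R^3)}.
$$
Using the Calder\'on-Zygmund inequality for the inner part and (\ref{p3}) for
the outer one, we find
$$
\int_Q|q^{1k}|^{\frac32}dz\le
c\int_{-1}^0\int_{B(a)}|u^k|^3dxdt+\frac{cM}{a^3}.
$$
By (\ref{p5}) and (\ref{p9}), the first term on the right tends to zero. Since
$a$ is arbitrary, $q^{1k}\to0$ in $L_{\frac32}(Q)$. Together with (\ref{p4}),
(\ref{p5}), and (\ref{p9}), this yields
$$
\int_Q\big(|u^k|^3+|q^k|^{\frac32}\big)dz\to0.
$$
By Lemma \ref{l1}, $u^k$ is bounded in $Q(1/2)$ for some $k$. In other words,
$v$ is bounded in $Q(R_k/2)$, and the origin is a regular point. $\Box$

\section{Proof of Lemma \ref{l2}}

We first reverse time and bring the boundary to rest. With
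$\rho^2=2(t_0-t_1)$ and $\tau=t_0-\rho^2(t-1/2)$, put
$$
w(x,t)=\om\big(\rho x+(R-V(t_0-\tau))e_1,\ \tau\big),
\qquad x_1\ge0,\quad \tfrac12\le t\le1,
$$
where $e_1=(1,0,0)$. The function $w$ has the same regularity as $\om$. If
$L=\pa_t+\Delta$, then $Lw=-\rho^2(\pa_\tau\om-\Delta\om+V\pa_1\om)$. Hence, for
some $N\ge1$,
\begin{equation}\label{b1}
|Lw|^2\le N(|w|^2+|\na w|^2),\qquad w(\cdot,1/2)=0.
\end{equation}
We must show that $w=0$. Below, $\lam\ge1$ is a parameter, and $C$ denotes
constants that may depend on $w$ and $N$ but not on $\lam$ or $t$.

\medskip
\noindent{\it The weight.}
Let
$$
g(x,t)=\frac1t\Big(\lam m(t)x_1-\frac{|x|^2}4\Big),\qquad m(t)=t^{-N}-1.
$$
Then $\na g=(\lam me_1-x/2)/t$ and $\na^2g=-I/(2t)$, so that
$$
F:=\pa_tg-\Delta g-|\na g|^2
=\frac{\lam m'x_1}t-\frac{\lam^2m^2}{t^2}+\frac3{2t}.
$$
Equivalently,
\begin{equation}\label{b2}
t^{N+2}F=-N\lam x_1-\lam^2(t^{-N}-2+t^N)+\tfrac32t^{N+1}.
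\end{equation}
Since $t^{-N}+t^N$ decreases on $]0,1]$,
\begin{equation}\label{b3}
\pa_t(t^{N+2}F)\ge\tfrac32(N+1)t^N.
\end{equation}

\medskip
\noindent{\it The identity.}
Introduce the notation
$$
\langle\phi\rangle=\int_{x_1>0}\phi\,e^gdx,\qquad
[\phi]=\int_{x_1=0}\phi\,e^{-|x|^2/4t}dx_2dx_3,
$$
$$
D=\pa_t-\na g\cdot\na,\qquad \Delta_g=\Delta+\na g\cdot\na,
$$
so that $L=D+\Delta_g$. The divergence theorem, applied to the fields
$e^g\psi\na\phi$ and $e^g\phi\na g$, gives
\begin{align}
\langle\na\psi\cdot\na\phi\rangle
&=-\langle\psi\Delta_g\phi\rangle-[\psi\,\pa_1\phi],\label{b4}\\
\frac d{dt}\langle\phi\rangle
&=\langle D\phi+F\phi\rangle-[\phi\,\pa_1g].\label{b5}
\end{align}
There are no terms at infinity: $e^g$ has Gaussian decay, and all the functions
and derivatives occurring below grow at most polynomially.

Define
$$
h=|\na w|^2+\tfrac12F|w|^2,\qquad
A=Dw+\tfrac12Fw,\qquad S=\Delta_gw-\tfrac12Fw.
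$$
Note that $A+S=Lw$. From $\na^2g=-I/(2t)$ we get
$D\na w=\na Dw-\na w/(2t)$. Therefore,
\begin{align*}
Dh+Fh&=2\na w:\na Dw-\tfrac1t|\na w|^2+\tfrac12|w|^2DF+Fw\cdot Dw\\
&\qquad+F|\na w|^2+\tfrac12F^2|w|^2\\
&=2\na w:\na A+Fw\cdot A-\tfrac1t|\na w|^2+\tfrac12|w|^2DF
-\tfrac12\na|w|^2\cdot\na F.
\end{align*}
Insert this into (\ref{b5}) with $\phi=h$, and apply (\ref{b4}) to the first
and the last term. As $F$ is affine in $x$, we have $DF+\Delta_gF=LF=\pa_tF$.
Thus $E(t)=\langle h\rangle$ satisfies
\begin{equation}\label{b6}
E'=\Big\langle-2A\cdot S-\tfrac1t|\na w|^2+\tfrac12|w|^2\pa_tF\Big\rangle+\beta,
\end{equation}
where
$$
\beta=\Big[\tfrac12|w|^2\pa_1F-2A\cdot\pa_1w-h\,\pa_1g\Big].
$$
On the plane $x_1=0$,
$$
|\pa_1g|+|\pa_1F|\le C\lam,\qquad |h|+|A|\le C\lam^2(1+|x|).
$$
The weight in $[\,\cdot\,]$ does not contain $\lam$, and so
$|\beta|\le C\lam^3$.

\medskip
\noindent{\it Vanishing.}
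We have $-2A\cdot S\ge-\frac12|A+S|^2=-\frac12|Lw|^2$. Hence (\ref{b6}) gives
$$
(t^{N+2}E)'\ge\Big\langle(N+1)t^{N+1}|\na w|^2
+\tfrac12|w|^2\pa_t(t^{N+2}F)-\tfrac12t^{N+2}|Lw|^2\Big\rangle-C\lam^3.
$$
By (\ref{b1}), (\ref{b3}), and $t\le1$, it follows that
$$
(t^{N+2}E)'\ge\tfrac34t^N\langle|w|^2\rangle-C\lam^3.
$$
We integrate this over $[1/2,1]$. By (\ref{b1}), $E(1/2)=0$. At $t=1$ we have
$g=-|x|^2/4$, and (\ref{b2}) shows that $F\le3/2$ in the half-space. So
$E(1)\le C$, and we arrive at
$$
\int_{1/2}^1\int_{x_1>0}|w|^2\,\lam^{-3}e^{\lam m(t)x_1/t}\,e^{-|x|^2/4t}dxdt\le C.
$$
Whenever $x_1>0$ and $t<1$, the factor $\lam^{-3}e^{\lam m(t)x_1/t}$ tends to
$+\infty$ as $\lam\to+\infty$. Fatou's lemma now forces $w=0$ almost everywhere,
and hence everywhere by continuity. This proves Lemma \ref{l2} and completes
the proof of Theorem \ref{t1}. $\Box$

\end{document}
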